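\documentclass[11pt,reqno]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Cant}{2^{\omega}}
\newcommand{\Rest}[1]{\!\restriction_{#1}}
\newcommand{\Hm}[1]{\mathcal{H}^{#1}}
\newcommand{\M}{\overline{M}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\capa}{cap}

\title{Minimal Degrees and the Limits of Randomness Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Turing reductions cannot in general improve Hausdorff randomness by more than an additive constant, and that this is witnessed by minimal degrees. Let $h$ be a computable convex order with $n-h(n)$ unbounded, and let $g$ be a computable order with $g-h$ unbounded from above. Then some strongly $\Hm{h}$-random real of minimal Turing degree computes no $\Hm{g}$-random real. We also show that every real number $\alpha\in[0,1]$ is the effective Hausdorff dimension of a minimal degree. In both results the lower bound on complexity can be met relative to any oracle. We use this to compare the computational strength of randomness for different Hausdorff measures, and to show that the reals whose degree is minimal and has dimension $\alpha$ form a set of classical Hausdorff dimension $\alpha$.
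\end{abstract}

\section{Introduction}\label{sec-intro}

Frostman's Lemma converts the size of a set into a measure that lives on the set. Reimann \cite{reimann} showed that the same conversion is available for single reals. For a computable convex order $h$, a real is strongly random for the Hausdorff measure $\Hm{h}$ exactly when it is random for a probability measure whose cylinders shrink at the rate $2^{-h}$. Such a real is a weak source of randomness, and $h$ measures its quality. That paper closes by asking what can be computed from a source of this kind.

A landmark here is Miller's solution of the \emph{dimension problem} \cite{miller}: there is a real of effective Hausdorff dimension $1/2$ that computes no real of larger dimension. Greenberg and Miller \cite{gm} found a real of dimension $1$ that computes no Martin-L\"of random real. Hudelson \cite{hudelson} separated general computable complexity bounds $h$ and $g$ in the same way, provided there is a gap of order $\log h$ between them.

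A second line of work asks whether a weak source must compute anything at all besides the computable sets and its own equivalents. A Martin-L\"of random real never has minimal degree. Kumabe and Lewis \cite{kl} constructed a diagonally noncomputable function of minimal degree, and Khan and Miller \cite{km} and Liu \cite{liu} refined the construction. Miller \cite{miller-q} asked for the Hausdorff dimension of the set of reals of minimal degree. The recent preprint \cite{coding} shows that it is $1$, by constructing, for every oracle, a real of minimal degree that has dimension $1$ relative to that oracle.

\medskip
This article joins the two lines and gives each a sharp form. The first main theorem says that as soon as $g-h$ is unbounded from above, however slowly or rarely it grows, there is a strongly $\Hm{h}$-random real that computes no $\Hm{g}$-random real. Moreover, this real can be taken of minimal degree. No smaller gap is possible, since a bounded change of $h$ does not affect randomness.

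The second main theorem says that \emph{every} real number $\alpha\in[0,1]$ is the dimension of a minimal degree. The case $\alpha=1$ is the result of \cite{coding}. To our knowledge, no minimal degree of dimension strictly between $0$ and $1$ was known before.

\medskip
The proofs use forcing with bushy trees. The use of an arbitrary small set of forbidden nodes, and the delayed splitting trees, come from \cite{kl,km}. We measure the successors of a node by a Hausdorff capacity instead of counting them, much as in the creature forcing of Ros{\l}anowski and Shelah \cite{rs}. The idea of playing capacity against Lebesgue measure to compress the output of a functional goes back to \cite{miller}.

Three further ingredients are needed. A greedy mass distribution argument compresses outputs with no logarithmic loss. A random colouring, analysed by Bogolyubov's lemma, splits any number of nodes at a cost that does not depend on their number. (The same obstacle arises for the result of \cite{coding}, and we claim no priority for overcoming it in ordinary bushy trees.) Finally, the splitting trees contain branches for all rational guesses at $\alpha$, which lets them be enumerated when $\alpha$ is not computable.

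Section~\ref{sec-cap} introduces the capacities and proves the combinatorial lemmas. Section~\ref{sec-main} contains the two main theorems. Section~\ref{sec-consequ} applies them to the comparison of randomness notions and to classical Hausdorff measure, and Section~\ref{sec-conclusion} lists some open questions. We assume the basic facts of computability and algorithmic randomness, as found in \cite{dh}.

\section{Complexity and Capacities on Cantor Space}\label{sec-cap}

\subsection{Orders and complex reals}

An \emph{order} is a nondecreasing, unbounded function $h:\Nat\to\Rat^{\geq 0}$. It is \emph{convex} if $h(n+1)\leq h(n)+1$ for all $n$. The Hausdorff measure $\Hm{h}$ is derived from the premeasure $2^{-h(|\sigma|)}$.

Let $\K$ denote prefix-free complexity, and let $\M^z$ be an optimal continuous semimeasure enumerable in $z$. A real $x$ is \emph{$h$-complex} if $\K(x\Rest{n})\geq h(n)-O(1)$. It is \emph{strongly $h$-complex relative to $z$} if
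\[
 -\log \M^z(x\Rest{n})\geq h(n)-O(1).
\]
The second property implies its unrelativized version, which implies the first. For computable $h$, the unrelativized notions are equivalent to Martin-L\"of $\Hm{h}$-randomness and strong $\Hm{h}$-randomness, respectively (see \cite{reimann,cst}). The effective Hausdorff dimension of $x$ is $\dim x=\liminf_n \K(x\Rest{n})/n$, and the \emph{dimension of the degree} of $x$ is $\sup\{\dim y: y\leq_{\T}x\}$.

We regard a Turing functional $\Phi$ as a computable monotone map on finite binary strings, and put $\Phi(x)=\bigcup_n\Phi(x\Rest{n})$. This may be finite or infinite.

\subsection{Capacities on blocks}

Let $Q=\Rat\cap(0,1)$. We cut reals into very long blocks and attach a family of capacities to each block.

\begin{defn}
A \emph{frame} consists of computable sequences $0=\ell_0<m_0<\ell_1<m_1<\cdots$ and a uniformly computable family $(h_q)_{q\in Q}$ of convex orders, such that $h_{q'}-h_q$ is nondecreasing whenever $q\leq q'$, and
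\[
 \ell_{i+1}\geq m_i+a_{i+1},\qquad\text{where } a_i=(i+1)(m_{i-1}+2)\text{ and } m_{-1}=0 .
\]
\end{defn}

Fix a frame. Define $u_q$ by $u_q(0)=0$ and
\[
 u_q(n+1)-u_q(n)=\begin{cases} h_q(n+1)-h_q(n) & \text{if } \ell_i\leq n<m_i,\\ 1 & \text{if } m_i\leq n<\ell_{i+1}.\end{cases}
\]
A \emph{node of level $i$} is a string of length $\ell_i$. Its \emph{children} are its extensions of length $\ell_{i+1}$. Given a node $\tau$ of level $i$ and a string $\xi\supseteq\tau$ of length at most $\ell_{i+1}$, put
\[
 w(\xi)=2^{u_q(\ell_i)-u_q(|\xi|)} .
\]
For a set $S$ of children of $\tau$, let $\capa^q_\tau(S)$ be the least value of $\sum_{\xi\in V}w(\xi)$, taken over all sets $V$ of such strings that contain a prefix of each element of $S$. This is monotone and subadditive in $S$, and nonincreasing in $q$. Let $\lambda_\tau$ be Lebesgue measure conditioned on $\tau$. Convexity gives $w(\xi)\geq\lambda_\tau(\xi)$, so
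\begin{equation}\label{equ-leb}
 \lambda_\tau(S)\leq\capa^q_\tau(S)\leq 1 .
\end{equation}

The first lemma is the source of all upper bounds on complexity in this paper.

\begin{lem}\label{lem-colours}
Let $\tau$ be a node of level $i$. Let $S$ be a set of children of $\tau$ with $\lambda_\tau(S)\geq 1/2$, coloured with at most $2^{m_i}$ colours. Then there is a set of at most $2^{\ell_i+h_q(m_i)}$ colours such that the elements of $S$ with these colours form a set of capacity $\capa^q_\tau$ at least $1/16$.
\end{lem}

\begin{proof}
Write $\ell=\ell_i$, $m=m_i$, $\lambda=\lambda_\tau$, $H=h_q(m)-h_q(\ell)$, and $\gamma=2^{m-\ell-H}\geq 1$. Then $w(\xi)\geq 2^{-H}$ if $|\xi|\leq m$, and $w(\xi)=\gamma\lambda(\xi)$ if $|\xi|\geq m$. Put $\varepsilon=\gamma 2^{-m-2}=2^{-\ell-H-2}$.

We choose disjoint monochromatic sets $P_1,P_2,\ldots\subseteq S$, each of measure $2^{-m-2}$. Given $P_1,\dots,P_k$, let $\nu_k$ be the restriction of $\gamma\lambda$ to their union. Its total mass is $k\varepsilon$. Call $\xi$ \emph{saturated} if $|\xi|\leq m$ and $\nu_k(\xi)\geq w(\xi)$.

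Suppose $k\varepsilon<1/8$. The minimal saturated strings satisfy $\sum\lambda(\xi)\leq\sum w(\xi)\leq k\varepsilon<1/8$. The union $P_1\cup\dots\cup P_k$ also has measure less than $1/8$. So the elements of $S$ that are unused and have no saturated prefix have measure more than $1/4$, and those of some one colour have measure at least $2^{-m-2}$. Choose $P_{k+1}$ among these. Its measure can be made exactly $2^{-m-2}$ because $\ell_{i+1}-\ell\geq m+2$.

We stop at $k=\lceil 2^{\ell+H-1}\rceil\leq 2^{\ell+H}$, when the total mass is at least $1/8$. If $|\xi|\leq m$, then $\xi$ receives mass only while it is unsaturated, so $\nu_k(\xi)\leq w(\xi)+\varepsilon\leq 2w(\xi)$. If $|\xi|\geq m$, then $\nu_k(\xi)\leq\gamma\lambda(\xi)=w(\xi)$. Hence every cover of $P_1\cup\dots\cup P_k$ has weight at least $1/16$.
\end{proof}

\subsection{Big and small sets}

Let $q,r\in Q$. A set $S$ of children of a node $\tau$ of level $i$ is \emph{$(q,r)$-large} if
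\[
 \capa^q_\tau(S)\geq 2^{-(1-r)a_i}.
\]
This is decidable, since both sides are real algebraic numbers. A large set remains large when $q$ or $r$ is decreased.

A \emph{tree above $\tau$} is a finite nonempty set of nodes extending $\tau$ that contains, with each node, all nodes between $\tau$ and it. The tree is \emph{$(q,r)$-bushy} if each of its nodes is a leaf or has a $(q,r)$-large set of children in the tree. A node is \emph{full} in the tree if all of its children belong to the tree.

A set $A$ of nodes is \emph{$(q,r)$-big above $\tau$} if some $(q,r)$-bushy tree above $\tau$ has all its leaves in $A$. Otherwise $A$ is \emph{$(q,r)$-small above $\tau$}. For r.e.\ sets $A$, being big is an r.e.\ property, and for finite sets it is decidable. Attaching bushy trees to the leaves of a bushy tree gives a bushy tree; we call this \emph{concatenation}.

The \emph{$(q,r)$-closure of $A$ above $\sigma$} consists of the nodes $\rho\supseteq\sigma$ such that $A$ is $(q,r)$-big above some node $\rho'$ with $\sigma\subseteq\rho'\subseteq\rho$. It is closed under extension and contains every element of $A$ that extends $\sigma$. The following facts are the analogues of the standard ones for bushy trees \cite{km}.

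\begin{lem}\label{lem-small}
\begin{enumerate}[(i)]
\item The $(q,r)$-closure of $A$ above $\sigma$ is $(q,r)$-small above every node $\tau\supseteq\sigma$ that it does not contain.
\item Suppose $\tau$ has level $i$ and $(t-s)i\geq 1$. Then a union of at most $2^{m_{i-1}+2}$ sets, each $(q,s)$-small above $\tau$, is $(q,t)$-small above $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose a bushy tree above $\tau$ has its leaves in the closure. Cut each branch at its first node in the closure. The set $A$ is big above each of these nodes, and hence above $\tau$ by concatenation. So $\tau$ is in the closure.

(ii) Suppose a $(q,t)$-bushy tree above $\tau$ has its leaves in $A_1\cup\dots\cup A_k$, where $k\leq 2^{m_{i-1}+2}$. Label each leaf with the index of a set containing it, and proceed towards the root. At a node of level $j\geq i$ we have $2^{(t-s)a_j}\geq k$. By subadditivity, the children with some one label form a $(q,s)$-large set, and we give the node this label. The label of $\tau$ is the index of a set that is $(q,s)$-big above $\tau$.
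\end{proof}

\subsection{A covering lemma}

The next statement follows from Bogolyubov's lemma in additive combinatorics (see \cite{tv}). We include the usual Fourier argument.

\begin{lem}\label{lem-cover}
Let $V$ be a finite set, and let $\mathcal{S}$ be a family containing at least a fraction $\delta>0$ of all subsets of $V$. Then there are $Y_1,\dots,Y_4\in\mathcal{S}$ whose union omits at most $\delta^{-2}$ points of $V$.
\end{lem}

\begin{proof}
Identify subsets of $V$ with vectors in $\mathbb{F}_2^V$. We may assume that $\mathcal{S}$ has density exactly $\delta$. Let $f$ be its indicator function, and let $\hat f(\chi)$ be the mean of $f(Y)(-1)^{\chi\cdot Y}$. Then $\hat f(0)=\delta$ and $\sum_\chi\hat f(\chi)^2=\delta$. So $\Lambda=\{\chi:|\hat f(\chi)|\geq\delta^{3/2}\}$ contains $0$ and has at most $\delta^{-2}$ elements. For $v$ orthogonal to $\Lambda$,
\[
 (f*f*f*f)(v)=\sum_\chi \hat f(\chi)^4(-1)^{\chi\cdot v}\geq\delta^4-\delta^3(\delta-\delta^2)>0 .
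\]
Thus $v$ is a sum of four members of $\mathcal{S}$. The subspace $\Lambda^\perp$ has codimension at most $\delta^{-2}$, so it projects onto $\mathbb{F}_2^{W}$ for some $W\subseteq V$ omitting at most $\delta^{-2}$ points. Choose $v\in\Lambda^\perp$ equal to $1$ on $W$. Its four summands cover $W$.
\end{proof}

\section{Minimal degrees of prescribed complexity}\label{sec-main}

We can now state the main results.

\begin{thm}[Non-Extraction Theorem]\label{thm-sharp}
Let $h$ be a computable convex order such that $n-h(n)$ is unbounded. Let $g$ be a computable order such that $g-h$ is unbounded from above. For every $z\in\Cant$ there is a real $x$ such that
\begin{enumerate}[(a)]
\item $x$ is strongly $h$-complex relative to $z$,
\item $x$ has minimal Turing degree,
\item no real $y\leq_{\T}x$ is $g$-complex.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-dim}
For every real number $\alpha\in[0,1]$ and every $z\in\Cant$ there is a real $x$ of minimal Turing degree such that
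\[
 \liminf_n \frac{-\log\M^z(x\Rest{n})}{n}\geq\alpha
 \qquad\text{and}\qquad \dim y\leq\alpha\ \text{ for all } y\leq_{\T}x .
\]
In particular, both $x$ and its degree have dimension exactly $\alpha$.
\end{thm}

Both are proved with the same notion of forcing. Until Subsection~\ref{ssec-proofs}, fix a frame and a real number $\alpha\in(0,1]$.

\subsection{Conditions}

\begin{defn}
A \emph{condition} is a tuple $p=(\sigma,q_0,(T_q),B,\beta,\theta)$ of the following kind. The \emph{stem} $\sigma$ is a node, and $q_0,\beta,\theta\in Q$ satisfy $q_0<\alpha$ and $\beta<\theta$. The sets $T_q$, for $q\in Q$ with $q\geq q_0$, are uniformly r.e.\ sets of nodes extending $\sigma$, and $B$ is an arbitrary set of nodes extending $\sigma$. Call $q\in Q$ \emph{admissible} if $q_0\leq q<\alpha$, and call a node \emph{good} if it extends $\sigma$ and is not in $B$. We require:
\begin{enumerate}[(C1)]
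\item $\sigma$ is good and belongs to $T_{q_0}$.
\item $B$ is closed under extension and is $(q_0,\beta)$-small above every good node.
\item If $q,q'$ are admissible and $\tau\in T_q$ is good, there is a $(q,\theta)$-bushy tree above $\tau$ in which every good leaf belongs to $T_{q'}$ and properly extends a full node.
\end{enumerate}
\end{defn}

Nothing is required of $T_q$ for $q\geq\alpha$ except that it be enumerated along with the others. The trivial condition has the empty stem and $B=\emptyset$, and each of its sets $T_q$ consists of all nodes.

A condition $p'$ \emph{extends} $p$ if $\sigma'\supseteq\sigma$, $q_0'\geq q_0$, $T'_q\subseteq T_q$ for all $q\geq q'_0$, and $B'$ contains every element of $B$ that extends $\sigma'$. Let $[p]$ be the set of reals that have no prefix in $B$ and infinitely many prefixes in $\bigcup\{T_q: q\text{ admissible}\}$. If $p_0,p_1,\dots$ are successive extensions whose stems have unbounded length, then the union of the stems belongs to every $[p_n]$.

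If $q$ is admissible and $\tau\in T_q$ is good, the \emph{restriction of $p$ to $\tau$} is obtained by replacing $\sigma$ by $\tau$ and $q_0$ by $q$, and keeping only the nodes that extend $\tau$. It is a condition extending $p$. By (C2), every tree as in (C3) has a good leaf. So for each admissible $q$, the set $T_q$ has good nodes of arbitrarily high level.

Given $p$, put
\[
 r_j=\beta+j(\theta-\beta)/7 \qquad (0\leq j\leq 7).
\]
We call $p$ \emph{prepared} if the level $i$ of its stem satisfies $(\theta-\beta)i\geq 7$ and $(1-\theta)a_i\geq 4$. Every condition has a prepared restriction. At all nodes extending the stem of a prepared condition, Lemma~\ref{lem-small}(ii) applies to each pair $r_j<r_{j+1}$. Moreover, every set of children with $\capa^q$ at least $1/16$ is $(q,\theta)$-large.

\begin{lem}\label{lem-avoid}
Let $p$ be prepared, $q$ admissible, and $\tau\in T_q$ good. Let $U$ be a set of nodes closed under extension such that $U\cap T_q$ is $(q,r_5)$-small above $\tau$. Then $p$ has an extension $p'$ such that no element of $[p']$ has a prefix in $U$.
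\end{lem}

\begin{proof}
Let $B'$ be the $(q,r_6)$-closure of $(U\cap T_q)\cup B$ above $\tau$. By Lemma~\ref{lem-small}(ii), $\tau\notin B'$. Restrict $p$ to $\tau$, and replace $B$ by $B'$ and $\beta$ by $r_6$. By Lemma~\ref{lem-small}(i), the result is a condition $p'$.

Suppose $x\in[p']$ has a prefix in $U$. Then it has a prefix $\rho\supseteq\tau$ in $(U\cap T_{q'})\setminus B'$ for some $q'$ with $q\leq q'<\alpha$. By (C3) there is a $(q',\theta)$-bushy tree above $\rho$ with leaves in $B\cup T_q$. This tree is $(q,r_6)$-bushy and all its nodes are in $U$. So $\rho\in B'$, a contradiction.
\end{proof}

\subsection{Lower and upper bounds on complexity}

\begin{lem}\label{lem-lower}
Let $z\in\Cant$, and let $q\in Q$ with $q<\alpha$. Every condition $p$ has an extension $p'$ such that each $x\in[p']$ satisfies
\[
 -\log\M^z(x\Rest{n})\geq u_q(n)-(a_0+\dots+a_i)-O(1)\qquad(\ell_i<n\leq\ell_{i+1}),
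\]
with a constant independent of $i$ and $n$.
\end{lem}

\begin{proof}
Since $u_q$ increases with $q$, we may assume that $q$ is admissible. After restricting, we may also assume that $p$ is prepared and $q_0=q$.

Call a child $\rho$ of a node $\tau$ of level $i$ \emph{deficient} if some $\xi$ with $\tau\subsetneq\xi\subseteq\rho$ satisfies
\[
 \M^z(\xi)\geq 2^{a_i}\,\M^z(\tau)\,2^{u_q(\ell_i)-u_q(|\xi|)} .
\]
The minimal such $\xi$ form an antichain above $\tau$. As $\M^z$ is a positive semimeasure, their total weight is at most $2^{-a_i}$. So the deficient children of $\tau$ do not form a $(q,\beta)$-large set.

Let $U$ consist of the nodes having a deficient prefix that properly extends $\sigma$. In any $(q,\beta)$-bushy tree above $\sigma$ we can walk from the root to a leaf through children that are not deficient. Hence $U$ is $(q,\beta)$-small above $\sigma$, and Lemma~\ref{lem-avoid} applies. If $x$ has no prefix in $U$, the displayed inequality fails throughout every block of $x$ beyond $\sigma$. Multiplying over the blocks gives the claim.
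\end{proof}

For a functional $\Phi$, a number $n$ and a real $y$, define the following sets of nodes. Both are closed under extension.
\[
 L_n=\{\rho:|\Phi(\rho)|\geq n\},\qquad I_y=\{\rho:\Phi(\rho)\text{ is not a prefix of } y\}.
\]

\begin{lem}\label{lem-upper}
Let $\Phi$ be a functional and $k\in\Nat$. Every condition $p$ has an extension $p'$ with one of the following properties.
\begin{enumerate}[(i)]
\item $\Phi(x)$ is finite for all $x\in[p']$.
\item There are $i\geq k$ and $q<\alpha$ such that for all $x\in[p']$, $\Phi(x)$ has length at least $m_i$ and $\K(\Phi(x)\Rest{m_i})\leq h_q(m_i)+4\ell_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $p$ is prepared, and let $q=q_0$. If some $L_n\cap T_q$ is $(q,r_5)$-small above a good node of $T_q$, then Lemma~\ref{lem-avoid} gives (i). Suppose this does not happen.

For a set $Y$ of strings, let $A(Y)$ be the set of $\rho\in T_q$ such that $\Phi(\rho)$ extends an element of $Y$. Consider the following partial computable procedure. Given a node $\pi$ of level $i$, search for a set $Y$ of at most $2^{\ell_i+h_q(m_i)}$ strings of length $m_i$ such that $A(Y)$ is $(q,\beta)$-big above $\pi$. A member $\eta$ of the set found is described by a self-delimiting code for $\pi$, followed by an index of $\ell_i+\lceil h_q(m_i)\rceil$ bits. So
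\[
 \K(\eta)\leq h_q(m_i)+3\ell_i+c,
\]
where $c$ does not depend on $\pi$.

Take a good node of $T_q$ of level at least $k$ and length at least $c$, and a tree $R$ above it as in (C3), with $q'=q$. This tree has a good leaf, and therefore a good full node $\pi$, say of level $i$. We claim that the procedure halts on $\pi$.

The children of $\pi$ that lie in $B$ do not form a $(q,\beta)$-large set. By \eqref{equ-leb}, the set $S$ of good children has $\lambda_\pi(S)\geq 1/2$. Let $\rho\in S$. Concatenating the part of $R$ above $\rho$ with trees above its good leaves shows that $(L_{m_i}\cap T_q)\cup B$ is $(q,r_5)$-big above $\rho$. This set is the union of $B$ and the $2^{m_i}$ sets $A(\{\eta\})$ with $|\eta|=m_i$. Since $\rho$ has level $i+1$, Lemma~\ref{lem-small}(ii) shows that one of these is $(q,\beta)$-big above $\rho$, and by (C2) it is not $B$. Colour $\rho$ with a corresponding $\eta$. Lemma~\ref{lem-colours} now yields a set $Y$ of colours as required, which proves the claim.

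Let $Y$ be the set that the procedure actually finds. Since $B$ is $(q,\beta)$-small above $\pi$, some node of $A(Y)$ extending $\pi$ is good. The restriction of $p$ to this node satisfies (ii).
\end{proof}

\subsection{Splitting}

Two trees are \emph{$\Phi$-split} if $\Phi(\rho)$ and $\Phi(\rho')$ are incomparable whenever $\rho$ is a leaf of the first and $\rho'$ is a leaf of the second. In \cite{km,liu}, the loss of bushiness in splitting a set of nodes grows with the size of the set. In the next lemma it does not.

\begin{lem}\label{lem-split}
Let $p$ be prepared, $q$ admissible, and $G$ the set of good nodes of $T_q$. Suppose that for every $y\in\Cant$, the set $I_y\cap T_q$ is $(q,r_4)$-big above every node of $G$. Then for every finite antichain $F\subseteq G$ there are pairwise $\Phi$-split $(q,r_2)$-bushy trees $R_\tau$ above the nodes $\tau\in F$, with all leaves in $G$.
\end{lem}

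\begin{proof}
By Lemma~\ref{lem-small}(ii) and (C2), each $I_y\cap G$ is $(q,r_3)$-big above every node of $G$. By concatenation, so is
\begin{equation}\label{equ-finite}
 I_{y_1}\cap\dots\cap I_{y_k}\cap G
\end{equation}
for any reals $y_1,\dots,y_k$. Choosing the $y_j$ so that every string of length $n$ is a prefix of one of them, we see that the same holds for $L_n\cap G$.

For $Y\subseteq 2^n$, let $A(Y)$ be the set of $\rho\in G$ such that $\Phi(\rho)$ extends an element of $Y$.

\medskip
\emph{Claim.} Let $\tau\in G$ and $0<\delta\leq 1$. For all sufficiently large $n$, the proportion of sets $Y\subseteq 2^n$ for which $A(Y)$ is $(q,r_2)$-small above $\tau$ is less than $\delta$.

\medskip
Let $k=\lceil\delta^{-2}\rceil$. A tree witnessing that \eqref{equ-finite} is big above $\tau$ is also a witness for all tuples close enough to $(y_1,\dots,y_k)$. By compactness of $(\Cant)^k$, finitely many trees serve for all tuples. Let $n$ exceed the length of $\Phi(\rho)$ for all their leaves $\rho$.

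If $Z\subseteq 2^n$ has at most $k$ elements, one of these trees has only leaves $\rho$ for which $\Phi(\rho)$ is incomparable with every element of $Z$. Extending its leaves into $L_n\cap G$ shows that $A(2^n\setminus Z)$ is $(q,r_3)$-big above $\tau$.

If the claim failed for this $n$, Lemma~\ref{lem-cover} would give such a $Z$ for which $A(2^n\setminus Z)$ is a union of four sets that are $(q,r_2)$-small above $\tau$. This contradicts Lemma~\ref{lem-small}(ii) and proves the claim.

\medskip
Now let $E\subseteq G$ be finite and nonempty, and partitioned into $E_0$ and $E_1$. Apply the claim to each node of $E$ with $\delta=1/|E|$ and a common $n$, and choose $Y\subseteq 2^n$ uniformly at random. The complement of $Y$ is uniformly distributed as well. So with positive probability, $A(Y)$ is $(q,r_2)$-big above every node of $E_0$, and $A(2^n\setminus Y)$ is $(q,r_2)$-big above every node of $E_1$. Each of the resulting trees above $E_0$ is $\Phi$-split from each of those above $E_1$.

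Finally, give the nodes of $F$ distinct binary codes of equal length, and start with the one-node trees $\{\tau\}$. In round $j$, let $E$ be the set of all current leaves, partitioned according to the $j$-th bit of the code of the element of $F$ below them. Attach the trees just described. By concatenation, the final trees are $(q,r_2)$-bushy. Any two of them were split in a round where their codes differ.
\end{proof}

We now assemble these finite splittings into a condition. Two things are not available to the construction: the set $B$, and which $q$ are admissible. The first is handled by discarding a small set of nodes at each step. The second is handled by letting different branches work with different values of $q$.

\begin{lem}\label{lem-tree}
Let $p$ be prepared, and suppose the hypothesis of Lemma~\ref{lem-split} holds for every admissible $q$. Then $p$ has an extension $p'$ such that $x\leq_{\T}\Phi(x)$ whenever $x\in[p']$ and $\Phi(x)$ is infinite.
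\end{lem}

\begin{proof}
Let $f$ be a computable sequence that lists each $q\in Q$ with $q\geq q_0$ infinitely often. We enumerate \emph{tasks}. A task has a \emph{type} $(q,q')$, a \emph{generation} $n$, a \emph{base} $\tau\in T_q$, and a $(q,r_2)$-bushy tree $R$ above $\tau$ with leaves in $T_q$. The first task has type $(q_0,q_0)$, generation $0$, base $\sigma$ and tree $\{\sigma\}$.

Each task searches for the following finite objects.
\begin{enumerate}[(1)]
\item A $(q,r_2)$-bushy tree $R^*$ above $\tau$, obtained from $R$ by adding nodes above its leaves.
\item A set $D$ of leaves of $R^*$ that is $(q_0,\beta)$-small above $\tau$, such that every leaf outside $D$ belongs to $T_{q'}$ and properly extends at least two full nodes of $R^*$.
\item Pairwise $\Phi$-split $(q',r_2)$-bushy trees $R_\rho$ above the leaves $\rho\notin D$ of $R^*$, with all their leaves in $T_{q'}$.
\end{enumerate}
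If the search succeeds, the task is \emph{completed}. For each leaf $\rho\notin D$ of $R^*$, let $\pi$ be the second full node of $R^*$ on the way from $\tau$ to $\rho$, and let $b(\rho)$ be the bit of $\rho$ that immediately follows $\pi$. We start a task of generation $n+1$ with base $\rho$ and tree $R_\rho$. Its type is $(q',q')$ if $b(\rho)=0$, and $(q',f(n))$ if $b(\rho)=1$.

The new bases are pairwise incomparable proper extensions of $\tau$, and they are incomparable with the elements of $D$. In particular, a task is determined by its base.

\medskip
\emph{A task is completed if its base is good and both $q$ and $q'$ are admissible.} Above each good leaf of $R$ attach a tree given by (C3) for the pair $q,q$. Above each resulting good leaf attach one for the pair $q,q'$. This gives $R^*$. Let $D$ be the set of its leaves in $B$. Then (2) holds by (C2), and Lemma~\ref{lem-split} for $q'$ provides (3).

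\medskip
Let $D^*$ be the union of the sets $D$ over all completed tasks.

\emph{The set $D^*$ is $(q_0,\beta)$-small above every base.} Otherwise, among all $(q_0,\beta)$-bushy trees above a base with leaves in $D^*$, take one with the fewest nodes, say above $\tau$. Elements of $D^*$ that extend $\tau$ come from the task at $\tau$ or from its descendants, so this task is completed. If a leaf of our tree is not in the set $D$ of this task, it extends a base $\rho$ of the next generation. The part of the tree above $\rho$ is then a smaller counterexample. So all leaves are in $D$, which contradicts (2).

\medskip
Let $B'$ be the $(q_0,r_1)$-closure of $B\cup D^*$ above $\sigma$. Let $T'_q$ be the set of bases of tasks of type $(q,q)$. These sets are uniformly r.e., and $T'_q\subseteq T_q$. Put
\[
 p'=(\sigma,q_0,(T'_q),B',r_1,r_2).
\]
Properties (C1) and (C2) follow from Lemma~\ref{lem-small}.

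To verify (C3), consider a completed task of type $(q,q')$ and a bit $b$. Prune its tree $R^*$ as follows: at each node that is the second full node on its branch, keep only the children whose first new bit is $b$. These children have measure $1/2$, so the pruned tree $R^*_b$ is still $(q,r_2)$-bushy. Each of its leaves $\rho\notin D$ has $b(\rho)=b$ and properly extends a node that is full in $R^*_b$, namely the first full node on its branch.

Now let $q,q'$ be admissible and $\tau\in T'_q\setminus B'$. Choose $n'$, at least the generation of $\tau$, with $f(n')=q'$. Starting at $\tau$, concatenate the trees $R^*_0$ in generations below $n'$, the trees $R^*_1$ in generation $n'$, and the trees $R^*_0$ in generation $n'+1$. Stop at every leaf in $B\cup D^*$. The tasks used have good bases, and they have type $(q,q)$ up to generation $n'$ and type $(q,q')$ in generation $n'+1$. So they are all completed, and the concatenation is $(q,r_2)$-bushy. Its leaves outside $B'$ are bases of type $(q',q')$ and properly extend full nodes. This proves (C3), so $p'$ is a condition extending $p$.

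\medskip
Let $x\in[p']$. Then $x$ extends bases $\tau_0\subsetneq\tau_1\subsetneq\cdots$, one of each generation, and all their tasks are completed. Given $\tau_j$, wait for its task to be completed. By (1), $x$ passes through a leaf of $R_{\tau_{j+1}}$. By (3), $\tau_{j+1}$ is the only new base $\rho$ such that $\Phi(x)$ extends $\Phi(\rho')$ for some leaf $\rho'$ of $R_\rho$. Hence $\Phi(x)$ computes the sequence $(\tau_j)$, and therefore $x$.
\end{proof}

\begin{lem}\label{lem-minimal}
Let $\Phi$ be a functional. Every condition $p$ has an extension $p'$ such that for all $x\in[p']$, $\Phi(x)$ is finite, or is computable, or computes $x$.
\end{lem}

\begin{proof}
Assume $p$ is prepared. If Lemma~\ref{lem-tree} applies, we are done. Otherwise there are an admissible $q$, a good $\tau\in T_q$ and a real $y$ such that $I_y\cap T_q$ is $(q,r_4)$-small above $\tau$. If some $L_n\cap T_q$ is $(q,r_5)$-small above $\tau$, Lemma~\ref{lem-avoid} makes $\Phi(x)$ finite.

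Suppose every $L_n\cap T_q$ is $(q,r_5)$-big above $\tau$. For a string $\eta$, let $A_\eta=\{\rho\in T_q:\Phi(\rho)\supseteq\eta\}$. Since $L_n\cap T_q\subseteq (I_y\cap T_q)\cup A_{y\restriction n}$, Lemma~\ref{lem-small}(ii) shows that $A_{y\restriction n}$ is $(q,r_4)$-big above $\tau$. For every other $\eta$ of length $n$, the set $A_\eta$ is contained in $I_y\cap T_q$, and so is $(q,r_4)$-small above $\tau$. Thus we can compute $y\Rest{n}$ by searching for the $\eta$ with $A_\eta$ big. Lemma~\ref{lem-avoid} with $U=I_y$ now ensures that $\Phi(x)$ is finite or equal to the computable real $y$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ssec-proofs}

Given a frame, $\alpha$ and $z$, start from the trivial condition and build a sequence of extensions with stems of unbounded length. Apply Lemma~\ref{lem-lower} for every $q<\alpha$, Lemma~\ref{lem-upper} for every $\Phi$ and $k$, and Lemma~\ref{lem-minimal} for every $\Phi$. The union $x$ of the stems has the following properties.
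\begin{enumerate}[(P1)]
\item For every $q\in Q$ below $\alpha$, $x$ satisfies the inequality of Lemma~\ref{lem-lower}.
\item For every $y\leq_{\T}x$ there are infinitely many $i$ such that $\K(y\Rest{m_i})\leq h_q(m_i)+4\ell_i$ for some $q<\alpha$.
\item Every $y\leq_{\T}x$ is computable or computes $x$.
\end{enumerate}
It remains to choose the frame.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\alpha=1$ and $h_q=h$ for all $q$. The function $d(n)=n-h(n)$ is nondecreasing and unbounded. So we can effectively choose $m_i>\ell_i$, and then $\ell_{i+1}>m_i$, such that
\[
 g(m_i)\geq h(m_i)+5\ell_i\qquad\text{and}\qquad d(\ell_{i+1})-d(m_i)\geq a_{i+1}.
\]
The second inequality implies $\ell_{i+1}\geq m_i+a_{i+1}$, so this is a frame.

The function $u_q-h$ is nondecreasing, and it grows by at least $a_{i+1}$ between $m_i$ and $\ell_{i+1}$. Hence
\[
 u_q(n)\geq h(n)-h(0)+a_1+\dots+a_i\qquad\text{for } n>\ell_i .
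\]
With (P1) this gives (a). In particular $x$ is not computable, so (P3) gives (b). By (P2), every $y\leq_{\T}x$ satisfies $\K(y\Rest{m_i})\leq g(m_i)-\ell_i$ for infinitely many $i$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
For $\alpha=0$, apply Theorem~\ref{thm-sharp} with $h(n)=\lfloor\sqrt n\rfloor$ and $g=2h$. For $\alpha>0$, use the frame
\[
 h_q(n)=qn,\qquad m_i=(i+1)(\ell_i+1),\qquad \ell_{i+1}=m_i+(i+2)^2a_{i+1}.
\]
Then $u_q(n)\geq qn$, and $a_0+\dots+a_i\leq(i+1)a_i\leq\ell_i/(i+1)$ for $i\geq 1$. By (P1), $\liminf_n(-\log\M^z(x\Rest{n}))/n\geq q$ for all rational $q<\alpha$. So $x$ is not computable, and it has minimal degree by (P3). By (P2), every $y\leq_{\T}x$ satisfies
\[
 \K(y\Rest{m_i})\leq\Bigl(\alpha+\frac{4}{i+1}\Bigr)m_i
\]
for infinitely many $i$. Hence $\dim y\leq\alpha$.
\end{proof}

\section{Consequences of the main theorems}\label{sec-consequ}

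\subsection{Comparison of Hausdorff measures}

Theorem~\ref{thm-sharp} determines exactly when randomness for one Hausdorff measure can be converted into randomness for another.

\begin{cor}\label{cor-compare}
For computable convex orders $g$ and $h$, the following are equivalent.
\begin{enumerate}[(i)]
\item $g\leq h+O(1)$.
\item Every strongly $\Hm{h}$-random real computes a strongly $\Hm{g}$-random real.
\item Every $\Hm{h}$-random real computes an $\Hm{g}$-random real.
\item Every strongly $\Hm{h}$-random real computes an $\Hm{g}$-random real.
\end{enumerate}
\end{cor}

\begin{proof}
The identity reduction shows that (i) implies (ii) and (iii), and each of these implies (iv). If (i) fails, then $n-h(n)$ is unbounded, because $g(n)\leq n+g(0)$. Theorem~\ref{thm-sharp} then refutes (iv).
\end{proof}

Thus the computable convex orders, taken modulo bounded differences, embed into the Muchnik degrees via either notion of Hausdorff randomness.

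\subsection{Hausdorff measure and minimal degrees}

The oracle $z$ allows us to pass to classical statements by the following standard observation.

\begin{lem}\label{lem-null}
If $h$ is a computable order and $\Hm{h}(E)=0$, there is a $z$ such that no element of $E$ is strongly $h$-complex relative to $z$.
\end{lem}

\begin{proof}
For $k\geq 1$, choose a set of strings $W_k$ covering $E$ with $\sum_{\xi\in W_k}2^{-h(|\xi|)}\leq 4^{-k}$. Let $z$ code the sequence $(W_k)$. Then
\[
 \eta(\tau)=\sum_{k\geq 1}2^k\sum\{2^{-h(|\xi|)}:\xi\in W_k,\ \xi\supseteq\tau\}
\]
is a semimeasure enumerable in $z$, and $\eta(x\Rest{n})2^{h(n)}$ is unbounded for each $x\in E$.
\end{proof}

\begin{cor}\label{cor-measure}
Let $g$ and $h$ be as in Theorem~\ref{thm-sharp}. The strongly $\Hm{h}$-random reals of minimal degree that compute no $\Hm{g}$-random real form a set of positive $\Hm{h}$-measure.
\end{cor}

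\begin{proof}
Combine Theorem~\ref{thm-sharp} and Lemma~\ref{lem-null}.
\end{proof}

\begin{cor}
For every $\alpha\in[0,1]$, the set $E_\alpha$ of reals whose degree is minimal and has dimension $\alpha$ has Hausdorff dimension $\alpha$.
\end{cor}

\begin{proof}
Let $0<s<\alpha$ be rational. By Theorem~\ref{thm-dim}, for every $z$ the set $E_\alpha$ contains a real that is strongly $(sn)$-complex relative to $z$. So $\Hm{s}(E_\alpha)>0$ by Lemma~\ref{lem-null}.

If $s>\alpha$, every element of $E_\alpha$ has infinitely many prefixes $\xi$ with $\K(\xi)\leq s|\xi|$. The sum of $2^{-s|\xi|}$ over all such strings is finite by Kraft's inequality. Hence $\Hm{s}(E_\alpha)=0$.
\end{proof}

\subsection{Measures computable from the random real}

Reimann \cite{reimann} asked which strongly $\Hm{h}$-random reals are random for a continuous measure that they themselves compute. We do not classify these reals. The next corollary shows that the property fails on a large set for every computable convex $h$ short of Lebesgue measure.

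\begin{cor}
Let $h$ be a computable convex order with $n-h(n)$ unbounded. There is a set of positive $\Hm{h}$-measure consisting of strongly $\Hm{h}$-random reals $x$ with the following property: if $r\leq_{\T}x$ represents a continuous measure $\mu$, then $x$ is not $\mu$-random relative to $r$.
\end{cor}

\begin{proof}
Take the set of Corollary~\ref{cor-measure} for $g(n)=n$. By minimality, $r$ computes $x$ or is computable. In the first case $r$ enumerates a $\mu$-test covering $x$, since $\mu(\{x\})=0$. For the second case, recall the theorem of Levin and Kautz (see \cite{dh}) that a noncomputable real which is random for a computable measure is Turing equivalent to a Martin-L\"of random real. But $x$ computes no Martin-L\"of random real.
\end{proof}

\section{Concluding remarks and open questions}\label{s ec-conclusion}\label{sec-conclusion}

The results show that neither the amount of randomness in a real nor the impossibility of increasing it requires any structure in the Turing degrees below the real. One feature of Miller's example is necessarily lost, namely that it is $\Delta^0_2$. A complex real computes a diagonally noncomputable function. By a theorem of Ku\v{c}era (see \cite{dh}), a $\Delta^0_2$ real with this property computes a noncomputable r.e.\ set, and so is not of minimal degree.

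The guessing mechanism in Lemma~\ref{lem-tree} reflects a real difficulty. The number $\dim x$ is always left-r.e.\ in $x'$. Take $\alpha=1-\sum_{e\in\emptyset''}2^{-e-1}$, which is right-r.e.\ in $\emptyset'$. Any real $x$ of dimension $\alpha$ then satisfies $x'\geq_{\T}\emptyset''$. So Theorem~\ref{thm-dim} cannot be proved by a construction that only yields hyperimmune-free degrees. It also shows that the minimal degrees with $x'\geq_{\T}\emptyset''$, whose existence is due to Cooper \cite{cooper}, include degrees of positive dimension.

\subsection*{Open questions}

The frame in the proof of Theorem~\ref{thm-sharp} depends on $g$, and so does the real $x$.

\medskip
\textbf{Question.} \emph{Given $h$, is there one strongly $h$-complex real of minimal degree that satisfies (c) for all computable $g$ with $g-h$ unbounded from above?}

\medskip
Corollary~\ref{cor-compare} does not compare the two notions of randomness for the same order.

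\medskip
\textbf{Question.} \emph{For which computable convex orders $h$ does every $\Hm{h}$-random real compute a strongly $\Hm{h}$-random real?}

\begin{thebibliography}{99}

\bibitem{cst} C.~S. Calude, L.~Staiger, and S.~A. Terwijn. On partial randomness. \emph{Ann. Pure Appl. Logic} 138 (2006), 20--30.

\bibitem{coding} \emph{Coding Power of Diagonally non Computable Functions}. Preprint, arXiv:2612.10667, 2026. Corollary 1.1 and Theorem 2.17.

\bibitem{cooper} S.~B. Cooper. Minimal degrees and the jump operator. \emph{J. Symbolic Logic} 38 (1973), 249--271.

\bibitem{dh} R.~G. Downey and D.~R. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{gm} N.~Greenberg and J.~S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. \emph{Bull. London Math. Soc.} 43 (2011), 636--654.

\bibitem{hudelson} W.~M.~P. Hudelson. Mass problems and initial segment complexity. \emph{J. Symbolic Logic} 79 (2014), 20--44.

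\bibitem{km} M.~Khan and J.~S. Miller. Forcing with bushy trees. \emph{Bull. Symbolic Logic} 23 (2017), 160--180.

\bibitem{kl} M.~Kumabe and A.~E.~M. Lewis. A fixed-point-free minimal degree. \emph{J. London Math. Soc.} 80 (2009), 785--797.

\bibitem{liu} L.~Liu. Which DNR can be minimal. Preprint, arXiv:1912.09053, 2019.

\bibitem{miller} J.~S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. \emph{Adv. Math.} 226 (2011), 373--384.

\bibitem{miller-q} J.~S. Miller. Four related questions. Slides, Oberwolfach, 2012.

\bibitem{reimann} J.~Reimann. Effectively closed sets of measures and randomness. \emph{Ann. Pure Appl. Logic} 156 (2008), 170--182.

\bibitem{rs} A.~Ros{\l}anowski and S.~Shelah. Norms on possibilities I: forcing with trees and creatures. \emph{Mem. Amer. Math. Soc.} 141 (1999), no.~671.

\bibitem{tv} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

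\end{thebibliography}

\end{document}
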